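\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathscr C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{Tanaka's equation on the circle:\\ a short proof of the classification of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hajri and Raimond showed that the stochastic flows of kernels solving Tanaka's equation on the circle are classified in law by pairs of probability measures on $[0,1]$ with mean $1/2$. We give a short, self-contained proof which uses only deterministic times. The solutions are built by composing explicit kernels. For the converse, the main point is that the proportions in which mass splits at a vertex are independent of the driving Brownian motion. We deduce this from the reflection principle: a certain sine transform is subadditive in time and of order $t^2$, so it vanishes.
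\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion indexed by $\R$, with increments $W_{s,t}=W_t-W_s$. Tanaka's equation
$$dX_t=\mathrm{sgn}(X_t)\,dW_t$$
determines $|X|$ but leaves the signs of the excursions of $X$ free. Le Jan and Raimond \cite{LR06} studied it for flows of kernels, in which a mass reaching $0$ may be shared between the two half-lines. They proved that the proportion sent to the right is independent of $W$. Its law can be any probability measure on $[0,1]$ with mean $1/2$, and it determines the law of the flow. Hajri and Raimond \cite{HR13} obtained the corresponding theorem for a graph with two vertices drawn on the circle. Our purpose is to prove their theorem more simply.

We identify the unit circle with $\C=\R/2\pi\Z$ through $x\mapsto e^{ix}$, and write $d$ for the arc distance. Fix $l\in\,]0,\pi]$. The vertices are $v^+=0$ and $v^-=l$, and the edges are $\C^+=\,]0,l[$ and $\C^-=\,]l,2\pi[$. Put $\epsilon=1$ on $[0,l]$ and $\epsilon=-1$ on $\C^-$, so that both edges are oriented from $v^+$ to $v^-$. A Markov kernel $k$ on $\C$ acts on functions by $kf(x)=\int f(y)\,k(x)(dy)$, and kernels are composed by $(kk')f=k(k'f)$.

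\begin{defin}\label{flow}
A family $K=(K_{s,t})_{s\le t}$ of random Markov kernels on $\C$ is a stochastic flow of kernels if there are $\sigma$-fields $\F_{s,t}$, increasing with $[s,t]$ and containing the null sets, such that:
\begin{itemize}
\item[(a)] the $\sigma$-fields of non-overlapping intervals are independent, and $(x,\omega)\mapsto K_{s,t}(x)$ is $\mathcal B(\C)\otimes\F_{s,t}$-measurable;
\item[(b)] for all $s\le t\le u$ and $x$, a.s.\ $K_{s,s}(x)=\delta_x$ and $K_{s,u}(x)=K_{s,t}K_{t,u}(x)$;
\item[(c)] the law of $K$ is invariant under time shifts;
\item[(d)] for $f\in C(\C)$, the map $(s,t,x)\mapsto K_{s,t}f(x)$ is continuous in $L^2(\PP)$.
\end{itemize}
\end{defin}

This is the notion of \cite{LR04}, written for a measurable version of the flow. The law of $K$ means the finite-dimensional distributions of the variables $K_{s,t}(x)$. Condition (c) is often imposed on each increment separately. The two forms are equivalent, because by (a), (b) and Fubini's theorem the laws of the increments determine all mixed moments of the variables $K_{s,t}f(x)$.

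\begin{defin}
The pair $(K,W)$ solves $(T_\C)$ if $K$ is a stochastic flow of kernels and, for all $s\le t$, $x\in\C$ and $f\in C^2(\C)$, a.s.
$$K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}(\epsilon f')(x)\,dW_u+\frac12\int_s^tK_{s,u}f''(x)\,du .$$
As usual, the It\^o integral is taken in a filtration in which $W_{s,\cdot}$ is a Brownian motion and $K_{s,\cdot}(x)$ is adapted.
\end{defin}

Set $W^+_{s,t}=W_t-\min_{[s,t]}W$, $\ W^-_{s,t}=\max_{[s,t]}W-W_t$ and
$$\rho_s=\inf\{t\ge s:\ \max(W^+_{s,t},W^-_{s,t})=l\}.$$
Here is the main theorem of \cite{HR13}.

\begin{thm}\label{main}
\begin{itemize}
\item[(1)] Let $m^+$ and $m^-$ be probability measures on $[0,1]$ with mean $1/2$. Then $(T_\C)$ has a solution $(K^{m^+,m^-},W)$, unique in law, with the following property. For all $s<t$, conditionally on $\{t<\rho_s\}$, a.s.
$$K^{m^+,m^-}_{s,t}(v^\pm)=U^\pm_{s,t}\,\delta_{v^\pm+W^\pm_{s,t}}+(1-U^\pm_{s,t})\,\delta_{v^\pm-W^\pm_{s,t}},$$
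where $(U^+_{s,t},U^-_{s,t})$ is independent of $W$ and has law $m^+\otimes m^-$.
\item[(2)] If $(K,W)$ solves $(T_\C)$, then $K$ has the law of $K^{m^+,m^-}$ for exactly one such pair $(m^+,m^-)$.
\end{itemize}
\end{thm}

In \cite{HR13}, the flow is constructed by gluing two flows on the line along stopping times, together with an auxiliary flow of mappings. The classification uses a chaos expansion, the coalescing flow associated with $K$ in \cite{LR04}, and a theorem on the Brownian filtration at a last zero. The simplest earlier classification argument we know is due to Hajri \cite{H15}, who writes it for the line and notes that it applies to the circle. He constructs the $n$-point motions jointly with their driving noise and identifies them through martingale problems. He then shows, by the strong Markov property and a random walk approximation, that products of their signs define skew Brownian motions. On the circle this must still be combined with the gluing of \cite{HR13} or \cite{HR14}.

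The proof below uses no result on stochastic flows, and no stopping time, local time or $n$-point motion. Its new ingredient is Lemma \ref{key}, which obtains the independence of the weights $U^\pm$ from $W$ out of a single identity given by the reflection principle.

Several other ideas are borrowed. Attaching independent variables to the local minima of $W$, with the composition rule \eqref{rule}, comes from the noise of splitting \cite{Wa99,Wat00,Ts04} and from \cite{LR06}. Gluing along deterministic subdivisions is done in \cite{HR14}. Lemma \ref{wiener} is the uniqueness of the Wiener solution \cite{LR02,HR13}; we prove it with stochastic exponentials, as is done for transport equations in \cite{FNO}. The use of subdivisions to separate the minimum from the maximum, and to identify the law of $K$, follows \cite{HR13}.

Section \ref{existence} constructs $K^{m^+,m^-}$. Section \ref{classification} proves part (2) of Theorem \ref{main} and the uniqueness in part (1).

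\section{Construction of solutions of $(T_\C)$}\label{existence}

Intervals are compact and not reduced to a point. For $I=[s,t]$ we use the subscripts $I$ and $s,t$ interchangeably, and we set
$$A^+_I=W_s-\min_IW,\qquad A^-_I=\max_IW-W_s,\qquad R_I=A^+_I+A^-_I .$$
We call $I$ \emph{short} if $R_I<l$. This is the event $\{t<\rho_s\}$. Let $g^+_I$ and $g^-_I$ be the last times at which $W$ attains its minimum and its maximum on $I$. Let $\F^W_I$ be generated by the increments of $W$ in $I$, and let $\D_n(I)$ be the subdivision of $I$ into $2^n$ equal cells. The heat semigroups of $\R$ and $\C$ are denoted by $p_t$ and $P_t$.

We use the following classical facts (see \cite{RY}). On a fixed interval, the minimum and the maximum of $W$ are a.s.\ each attained at a single time, which is interior. The variables $A^\pm_I$ have densities, and $\E[R_{0,t}^k]=c_kt^{k/2}$ with $c_k<\infty$. For $r\ge0$ and a Borel function $\varphi$ of at most linear growth,
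\begin{align}
\E[\varphi(r+W_{0,t});\,A^+_{0,t}<r]&=p_t\varphi(r)\quad\text{if $\varphi$ is odd},\label{odd}\\
\E[\varphi(W_{0,t}+\max(r,A^+_{0,t}))]&=p_t\varphi(r)\quad\text{if $\varphi$ is even}.\label{even}
\end{align}
These are the transition laws of Brownian motion killed at $0$ and reflected at $0$.

\subsection{Kernels on short intervals.}

This paragraph is deterministic. Given a short interval $I=[s,t]$ and weights $U=(U^+,U^-)\in[0,1]^2$, define the kernel
$$k^U_I(x)=\begin{cases}
U^\pm\delta_{v^\pm+W^\pm_I}+(1-U^\pm)\delta_{v^\pm-W^\pm_I}&\text{if } d(x,v^\pm)\le A^\pm_I,\\[2pt]
\delta_{x+\epsilon(x)W_I}&\text{otherwise.}
\end{cases}$$
If $d(x,v^\pm)\le A^\pm_I$, we say that $x$ is \emph{captured} by $v^\pm$ during $I$. This means exactly that the \emph{free path} $r\mapsto x+\epsilon(x)W_{s,r}$ meets $v^\pm$ during $I$. Since $A^+_I+A^-_I<l=d(v^+,v^-)$, at most one vertex captures $x$.

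For adjacent intervals $I=[s,t]$ and $J=[t,u]$, consider the rule
\begin{equation}\label{rule}
U^\pm_{I\cup J}=\begin{cases}U^\pm_I&\text{if }W^\pm_I>A^\pm_J,\\ U^\pm_J&\text{otherwise.}\end{cases}
\end{equation}
In the first case $g^\pm_{I\cup J}=g^\pm_I$, and in the second $g^\pm_{I\cup J}=g^\pm_J$.

\begin{lemma}\label{compose}
If $I\cup J$ is short and \eqref{rule} holds, then $k^{U_I}_Ik^{U_J}_J=k^{U_{I\cup J}}_{I\cup J}$.
\end{lemma}

\begin{proof}
We consider captures by $v^+$; those by $v^-$ are treated in the same way.

Suppose that $x$ is not captured during $I$. It is sent to a point $y$ of the same edge, whose free path continues that of $x$. If $y$ is not captured during $J$, the two translations add. If $y$ is captured by $v^+$ during $J$, then so is $x$ during $I\cup J$, and $\min_JW<\min_IW$. Thus $W^+_{I\cup J}=W^+_J$ and $U^+_{I\cup J}=U^+_J$, as required.

Suppose that $x$ is captured by $v^+$ during $I$, and hence during $I\cup J$. It is sent to the points $\pm W^+_I$. Neither is captured by $v^-$ during $J$, because $W^+_I+A^-_J=\max_JW-\min_IW<l$. If $W^+_I\le A^+_J$, both are captured by $v^+$, and $W^+_{I\cup J}=W^+_J$. Otherwise they move to $\pm(W^+_I+W_J)=\pm W^+_{I\cup J}$ and keep their masses. In both cases the resulting weight is given by \eqref{rule}.
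\end{proof}

\subsection{The definition of $K^{m^+,m^-}$.}

Enumerate the intervals with rational endpoints as $L_1,L_2,\dots$ Let $V^\pm_1,V^\pm_2,\dots$ have law $m^\pm$, all these variables and $W$ being independent. For an interval $I$, put $U^\pm_I=V^\pm_n$, where $n$ is the least index such that $g^\pm_{L_n}=g^\pm_I$. If there is no such index, put $U^\pm_I=1/2$. As $U^\pm_I$ depends on $I$ only through $g^\pm_I$, rule \eqref{rule} always holds.

For a fixed interval the index exists a.s., and distinct times have distinct indices. So, given $W$, the weights of finitely many fixed intervals are obtained by making one independent draw from $m^+$ for each distinct time $g^+_I$, and one from $m^-$ for each distinct time $g^-_I$. It follows that $U_I$ is independent of $W$ with law $m^+\otimes m^-$, and that the joint law of the weights and the increments of $W$ is shift invariant.

Let $\F_{s,t}$ be generated by the null sets and by $(W_I,U_I)$ for $I\subset[s,t]$. These $\sigma$-fields are independent over non-overlapping intervals. Indeed, they a.s.\ involve different draws, so they are independent given $W$, and the conditional law of the weights inside $[s,t]$ depends only on $\F^W_{s,t}$.

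For $s<t$, cut $[s,t]$ into consecutive short intervals $I_1,\dots,I_n$, which is possible by uniform continuity of $W$, and define
$$K^{m^+,m^-}_{s,t}=k^{U_{I_1}}_{I_1}\cdots k^{U_{I_n}}_{I_n},\qquad K^{m^+,m^-}_{s,s}(x)=\delta_x.$$
Two subdivisions have a common refinement, so by Lemma \ref{compose} the product does not depend on the subdivision. In the rest of this section we write $K$ for $K^{m^+,m^-}$.

Property (b) of Definition \ref{flow} holds, even for all times and points simultaneously. Computing $K_I$ with $\D_n(I)$ for large $n$ gives (a) and (c). The formula in Theorem \ref{main}(1) holds by definition. It remains to check (d) and the equation. For both we use the following observation:
\begin{equation}\label{speed}
\text{if $I$ is short, $K_I(x)$ is carried by the closed ball of radius $2R_I$ around $x$.}
\end{equation}

\subsection{Continuity in $L^2$.}

\begin{lemma}
Fix $f\in C(\C)$, $s\le t$ and $x$. Then a.s.\ $K_{s',t'}f(x')\to K_{s,t}f(x)$ as $(s',t',x')\to(s,t,x)$. In particular (d) holds.
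\end{lemma}

\begin{proof}
By \eqref{speed}, $\|K_If-f\|_\infty\to0$ when $I$ shrinks to a point. This settles the case $s=t$. When $s<t$ it allows us to take $t'=t$, since
$$\|K_{s',t'}f-K_{s',t}f\|_\infty\le\|K_{t\wedge t',t\vee t'}f-f\|_\infty .$$
Let $s=t_0<t_1<\dots$ be the points of $\D_n([s,t])$. As $n$ is arbitrary, we may work on the event that all cells are short. We show by induction on $j\ge1$ that $K_{s',t_j}(x')\to K_{s,t_j}(x)$ weakly.

Almost surely $d(x,v^\pm)\ne A^\pm_{s,t_1}$, and $g^\pm_{s',t_1}$ is constant for $s'$ near $s$. The formula for $k^U_I$ then gives the case $j=1$. For the next cell $J=[t_j,t_{j+1}]$, the map $y\mapsto K_J(y)$ is weakly continuous except where $d(y,v^\pm)=A^\pm_J$. The variables $A^\pm_J$ have densities and are independent of $K_{s,t_j}(x)$, so this measure a.s.\ does not charge the exceptional points. Hence the convergence passes from $t_j$ to $t_{j+1}$.
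\end{proof}

\subsection{The flow $K^{m^+,m^-}$ is a solution.}

\begin{lemma}\label{mean}
For every bounded Borel function $f$, we have $\E[K_{0,t}f(x)]=P_tf(x)$.
\end{lemma}

\begin{proof}
The left side defines a Markov semigroup $Q_t$. Suppose that $v^+$ is a vertex nearest to $x$; otherwise use $v^-$ and $-W$. Write $x=\sigma r$ with $r=d(x,v^+)$ and $\sigma=\pm1$, and put $\varphi(y)=f(\sigma y)$ for $y\in\R$. On $\{R_{0,h}<l/2\}$ the point $x$ is not captured by $v^-$. Since $m^+$ has mean $1/2$, on this event $\E[K_{0,h}f(x)\,|\,W]$ equals
$$Y=\varphi(r+W_{0,h})1_{\{A^+_{0,h}<r\}}+\tfrac12\big(\varphi(W^+_{0,h})+\varphi(-W^+_{0,h})\big)1_{\{A^+_{0,h}\ge r\}}.$$
Apply \eqref{odd} and \eqref{even} to the odd and even parts of $\varphi$. We get $\E[Y]=p_h\varphi(r)=P_hf(x)$. Therefore, in operator norm,
$$\|Q_h-P_h\|\le2\PP(R_{0,h}\ge l/2)\le Ch^2 .$$
Both semigroups are contractions, so $\|Q_t-P_t\|\le n\|Q_{t/n}-P_{t/n}\|\to0$.
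\end{proof}

\begin{prop}\label{solves}
The pair $(K^{m^+,m^-},W)$ solves $(T_\C)$.
\end{prop}

\begin{proof}
We may take $s=0$. Let $f\in C^2(\C)$, $h=t/n\le1$, $t_j=jh$ and $I_j=[t_j,t_{j+1}]$. Put $D_j=K_{I_j}f-P_hf-W_{I_j}\,\epsilon f'$. By the flow property,
$$K_{0,t}f(x)-f(x)=\sum_{j<n}K_{0,t_j}(\epsilon f')(x)\,W_{I_j}+\sum_{j<n}K_{0,t_j}(P_hf-f)(x)+\sum_{j<n}K_{0,t_j}D_j(x).$$
The map $u\mapsto K_{0,u}(x)$ is weakly continuous by \eqref{speed}. By Lemma \ref{mean}, for each $u>0$ the measure $K_{0,u}(x)$ a.s.\ does not charge the vertices, which are the only possible discontinuities of $\epsilon f'$. Moreover $(P_hf-f)/h\to f''/2$ uniformly. By bounded convergence and the It\^o isometry, the first two sums converge in $L^2$ to the two integrals in $(T_\C)$.

Each $D_j(y)$ is centered, by Lemma \ref{mean}, and independent of $\F_{0,t_j}$. So the terms of the third sum are orthogonal. By Jensen's inequality and Lemma \ref{mean}, its second moment is at most $\sum_{j<n}P_{t_j}e_h(x)$, where $e_h(y)=\E[D_0(y)^2]$.

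Let $N_\delta$ be the $\delta$-neighborhood of the vertices, with $\delta<l$, and write $R=R_{0,h}$. By \eqref{speed} and the boundedness of $f$, we always have $|D_0(y)|\le C(h+R)$. If $y\notin N_\delta$ and $R<\delta$, then $y$ is not captured, and Taylor's formula gives $|D_0(y)|\le C(h+R^2)$. If $R\ge\delta$, then $R\le R^2/\delta$. Hence $e_h\le Ch1_{N_\delta}+C_\delta h^2$, with $C$ independent of $\delta$, and
$$\limsup_{n\to\infty}\sum_{j<n}P_{t_j}e_h(x)\le C\int_0^tP_u1_{N_\delta}(x)\,du .$$
The right side tends to $0$ with $\delta$.
\end{proof}

\section{Classification of the solutions of $(T_\C)$}\label{classification}

In this section $(K,W)$ is an arbitrary solution, with $\sigma$-fields $\F_{s,t}$ as in Definition \ref{flow}. Let $K^W$ be the solution constructed in Section \ref{existence} from the same $W$, with all weights equal to $1/2$. The kernel $K^W_I$ is $\F^W_I$-measurable.

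\subsection{Conditioning on $W$.}

\begin{lemma}\label{wiener}
For all $I$ and $x$, a.s.\ $\E[K_I(x)\,|\,\F^W_I]=K^W_I(x)$.
\end{lemma}

\begin{proof}
To lighten notation let $I=[0,t]$. For a deterministic step function $\gamma$, put
$$Z_u=\exp\Big(\int_0^u\gamma_r\,dW_r-\frac12\int_0^u\gamma_r^2\,dr\Big),\qquad
\nu_u=\E\big[Z_u\big(K_{0,u}(x)-K^W_{0,u}(x)\big)\big].$$
The variables $Z_t$ span a dense subspace of $L^2(\F^W_I)$ \cite[Lemma V.3.1]{RY}, so it is enough to show that $\nu_t=0$. The signed measure $\nu_u$ has total variation $\|\nu_u\|\le2$. It\^o's product formula, applied to each of the two solutions, gives
$$\nu_uf=\int_0^u\nu_r\big(\tfrac12f''+\gamma_r\epsilon f'\big)\,dr .$$
For $f(y)=e^{iny}$ we have $f''=-n^2f$, and variation of constants yields
$$\nu_uf=\int_0^u\gamma_r\,\nu_r\big(\epsilon(P_{u-r}f)'\big)\,dr .$$
By linearity this holds for all trigonometric polynomials, which are dense in $C(\C)$. Since $\|(P_rf)'\|_\infty\le r^{-1/2}\|f\|_\infty$, we obtain
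$$\|\nu_u\|\le\|\gamma\|_\infty\int_0^u(u-r)^{-1/2}\|\nu_r\|\,dr .$$
Thus $M=\sup_{u\le t}e^{-\lambda u}\|\nu_u\|$ satisfies $M\le\|\gamma\|_\infty\sqrt{\pi/\lambda}\,M$. Taking $\lambda$ large gives $M=0$.
\end{proof}

A random measure a.s.\ gives no mass to an $\F^W_I$-measurable set which its conditional expectation does not charge. Therefore
\begin{equation}\label{support}
\text{a.s.\ on $\{I\text{ short}\}$, $K_I(x)$ is carried by the one or two atoms of $K^W_I(x)$.}
\end{equation}
In particular, $K_J(l/2)=\delta_{l/2+W_J}$ a.s.\ on $\{R_J<l/2\}$. Let $\theta(y)\in[0,2\pi[$ be the representative of $y\in\C$. Then a.s., for all large $n$,
$$W_I=\sum_{J\in\D_n(I)}\big(K_J\theta(l/2)-l/2\big).$$
Consequently $\F^W_I\subset\F_I$, and the joint law of $K$ and the increments of $W$ is shift invariant.

\subsection{The form of $K$ on short intervals.}

Put $\hat U^\pm_I=K_I(v^\pm)(\C^\pm)$.

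\begin{lemma}\label{local}
For all $I$ and $x$, a.s.\ on $\{I\text{ short}\}$ we have $K_I(x)=k^{\hat U_I}_I(x)$.
\end{lemma}

\begin{proof}
By \eqref{support}, this is true when $x$ is not captured and when $x$ is a vertex. It remains to show that $K_I(x)=K_I(v)$ a.s.\ on the event $G$ that $I$ is short and $x$ is captured by a vertex $v\neq x$. Take $v=v^+$, the other case being the same, and $I=[0,t]$. With $t_j=jt/n$, the events
$$G_j=\big\{[0,t_j]\text{ short},\ A^+_{0,t_{j-1}}<d(x,v)\le A^+_{0,t_j}\big\}\in\F_{0,t_j},\qquad1\le j\le n,$$
are disjoint and cover $G$. On $G_j$, both $K_{0,t_j}(x)$ and $K_{0,t_j}(v)$ are carried by the points $\pm W^+_{0,t_j}$. Also $W^+_{0,t_j}\le R_{t_{j-1},t_j}$ on $G_j$, because a new minimum is reached in $[t_{j-1},t_j]$.

For $f\in C(\C)$, condition (d) and compactness show that
$$\eta(\delta)=\sup\big\{\E|K_{u,t}f(y)-K_{u,t}f(y')|:\ 0\le u\le t,\ d(y,y')\le2\delta\big\}$$
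tends to $0$ with $\delta$. On $G_j$, use the flow property at $t_j$ and the independence of $K_{t_j,t}$ from $\F_{0,t_j}$. This gives
$$\E\big[|K_If(x)-K_If(v)|;\,G\big]\le\sum_j\E\big[\eta(R_{t_{j-1},t_j});\,G_j\big]\le\E\big[\eta\big(\max_jR_{t_{j-1},t_j}\big)\big],$$
which tends to $0$ as $n\to\infty$.
\end{proof}

By Fubini's theorem, the identity of Lemma \ref{local} may be integrated in $x$ against a random measure independent of $\F_I$. So for fixed consecutive intervals $I_1,\dots,I_n$ and fixed $x$, a.s.\ on the event that they are all short,
\begin{equation}\label{product}
K_{I_1\cup\dots\cup I_n}(x)=k^{\hat U_{I_1}}_{I_1}\cdots k^{\hat U_{I_n}}_{I_n}(x).
\end{equation}
Take $n=2$ and $x=v^\pm$, and compare with Lemma \ref{compose}. We find that $\hat U$ satisfies \eqref{rule} a.s.\ on $\{I\cup J\text{ short}\}$.

We now remove the restriction to short intervals. Applying \eqref{rule} at most twice shows that, for $I'\subset I$, we have $\hat U^\pm_{I'}=\hat U^\pm_I$ a.s.\ on $\{I\text{ short},\ g^\pm_I\in I'\}$. Comparing two arbitrary intervals with their intersection, we get
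\begin{equation}\label{same}
\hat U^\pm_I=\hat U^\pm_{I'}\quad\text{a.s.\ on }\{I\text{ and }I'\text{ short},\ g^\pm_I=g^\pm_{I'}\}.
\end{equation}
Let $J^\pm_n$ be the cell of $\D_n(I)$ containing $g^\pm_I$, and define
$$U^\pm_I=\lim_{n\to\infty}\hat U^\pm_{J^\pm_n}.$$
The cells range over a countable family of fixed intervals and are eventually short. So, by \eqref{same}, the sequence is a.s.\ eventually constant. For the same reason, $U_I=\hat U_I$ a.s.\ on $\{I\text{ short}\}$, and $U^\pm_I=U^\pm_{I'}$ a.s.\ on $\{g^\pm_I=g^\pm_{I'}\}$. Hence $U$ satisfies \eqref{rule} a.s.\ for all adjacent $I$ and $J$. By construction $U_I$ is $\F_I$-measurable, and the joint law of $U$ and the increments of $W$ is shift invariant.

\subsection{The law of the weights.}

The next lemma does not involve the circle. It uses only that $\F^W_I\subset\F_I$ and that the $\F_I$ are independent over non-overlapping intervals. We abbreviate $A=A^+$ and $B=W^+$.

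\begin{lemma}\label{key}
Let $(\xi_I)$ be uniformly bounded real random variables such that $\xi_I$ is $\F_I$-measurable and the law of $(\xi_I,A_I,B_I)$ depends only on the length of $I$. Assume that for all adjacent $I=[s,t]$ and $J=[t,u]$, a.s.
$$\xi_{I\cup J}=\xi_I1_{\{B_I>A_J\}}+\xi_J1_{\{B_I\le A_J\}} .$$
Then there is a constant $c$ such that $\E[\xi_I\,|\,W]=c$ a.s.\ for every $I$.
\end{lemma}

\begin{proof}
For odd continuous functions $\varphi,\psi$ of at most linear growth, set
$$\Lambda_t(\varphi,\psi)=\E[\xi_{0,t}\,\varphi(A_{0,t})\,\psi(B_{0,t})].$$
Let $I=[0,s]$ and $J=[s,s+t]$. Almost surely $B_I\ne A_J$, and
$$(\xi,A,B)_{I\cup J}=\begin{cases}(\xi_I,\ A_I,\ B_I+W_J)&\text{if }A_J<B_I,\\ (\xi_J,\ A_J-W_I,\ B_J)&\text{if }B_I<A_J.\end{cases}$$
In the first case, condition on $\F_I$ and apply \eqref{odd} to $W$ on $J$. In the second case, condition on $\F_J$ and apply \eqref{odd} to the reversed Brownian motion $(W_{s-r}-W_s)_{0\le r\le s}$, for which $W_I$ and $A_I$ become $-W_I$ and $B_I$. The result is
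\begin{equation}\label{cocycle}
\Lambda_{s+t}(\varphi,\psi)=\Lambda_s(\varphi,p_t\psi)+\Lambda_t(p_s\varphi,\psi).
\end{equation}

\smallskip\noindent\textbf{First step: the constant.}
The function $r\mapsto r$ is fixed by $p_t$. So by \eqref{cocycle}, $t\mapsto\E[\xi_{0,t}A_{0,t}B_{0,t}]$ is additive. It is bounded in absolute value by $Ct$, hence linear. By scaling, $\E[A_{0,t}B_{0,t}]$ is a positive multiple of $t$. Subtracting a constant $c$ from $\xi$ preserves the hypotheses, so we may assume that
\begin{equation}\label{centered}
\E[\xi_{0,t}A_{0,t}B_{0,t}]=0\quad\text{for all }t>0 .
\end{equation}

\smallskip\noindent\textbf{Second step: $\E[\xi_I\,|\,A_I,B_I]=0$.}
Fix $a,b\in\R$ and put $\lambda(t)=\Lambda_t(\sin(a\,\cdot),\sin(b\,\cdot))$. The semigroup $p_t$ multiplies a sine by a factor in $]0,1]$, so \eqref{cocycle} gives
$$|\lambda(s+t)|\le|\lambda(s)|+|\lambda(t)| .$$
On the other hand, $|\sin x\sin y-xy|\le|x^3y|+|xy^3|$. With \eqref{centered} and scaling, this gives $|\lambda(t)|\le Ct^2$. Therefore
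$$|\lambda(t)|\le n|\lambda(t/n)|\le Ct^2/n\longrightarrow0 .$$
Extend the finite signed measure $\E[\xi_{0,t};\,(A_{0,t},B_{0,t})\in\cdot\,]$ from $]0,\infty[^2$ to a measure on $\R^2$ which is odd in each coordinate. Its Fourier transform at $(a,b)$ is $-4\lambda(t)=0$. So this measure is zero, which is the claim.

\smallskip\noindent\textbf{Third step: $\E[\xi_I\,|\,W]=0$.}
Let $\mathcal H_n$ be generated by the null sets and the pairs $(A_J,B_J)$, $J\in\D_n(I)$. These pairs determine the increments $W_J=B_J-A_J$ and the cell containing $g^+_I$. The $\mathcal H_n$ increase, and they generate $\F^W_I$ up to null sets. By hypothesis,
$$\xi_I=\sum_{J\in\D_n(I)}\xi_J1_{\{g^+_I\in J\}}\quad\text{a.s.}$$
By independence of the cells, $\E[\xi_J\,|\,\mathcal H_n]=\E[\xi_J\,|\,A_J,B_J]=0$. Thus $\E[\xi_I\,|\,\mathcal H_n]=0$, and martingale convergence gives $\E[\xi_I\,|\,\F^W_I]=0$. Finally, the increments of $W$ outside $I$ are independent of $\F_I$.
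\end{proof}

\begin{prop}\label{weights}
There are probability measures $m^+$ and $m^-$ on $[0,1]$ with mean $1/2$ such that, for every $I$, the pair $(U^+_I,U^-_I)$ is independent of $W$ and has law $m^+\otimes m^-$.
\end{prop}

\begin{proof}
For a bounded Borel function $F$, apply Lemma \ref{key} to $F(U^+_I)$ and, with $-W$ in place of $W$, to $F(U^-_I)$. We find that $U^\pm_I$ is independent of $W$, with a law $m^\pm$ that does not depend on $I$. By Lemma \ref{wiener}, $\E[U^\pm_I\,|\,\F^W_I]=1/2$ on $\{I\text{ short}\}$. This event has positive probability, so $m^\pm$ has mean $1/2$.

Now let $\xi^\pm_I=F^\pm(U^\pm_I)$, where $F^\pm$ is bounded and $\int F^\pm dm^\pm=0$. It remains to show that $\E[\xi^+_I\xi^-_I\,|\,W]=0$. Let $J$ and $J'$ be distinct cells of $\D_n(I)$. The $\sigma$-fields $\F_J$ and $\F_{J'}$ are independent given $W$. So on the event $\{g^+_I\in J,\ g^-_I\in J'\}$,
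$$\E[\xi^+_I\xi^-_I\,|\,W]=\E[\xi^+_J\,|\,W]\;\E[\xi^-_{J'}\,|\,W]=0 .$$
Since $g^+_I\ne g^-_I$ a.s., the union of these events over $n$, $J$ and $J'$ has probability one.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}.}

Let $(m^+,m^-)$ be given by Proposition \ref{weights}. Fix finitely many times, and take a subdivision of the interval they span which includes them. For each cell $J$, consider the triple formed by the increments of $W$ in $J$, by $U^+_J$ and by $U^-_J$. These triples are independent, and each has for law the product of Wiener measure, $m^+$ and $m^-$.

On the event that all cells are short, \eqref{product} expresses every $K_{s,t}(x)$, with $s$ and $t$ among the chosen times, as an explicit measurable function of the triples. The flow $K^{m^+,m^-}$ is the same function of its own triples, which have the same law. The probability that all cells are short tends to $1$ as the mesh tends to $0$. Hence $(K,W)$ and $(K^{m^+,m^-},W)$ have the same law.

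Finally, for any flow having the property stated in part (1), $K_{0,t}(v^\pm)(\C^\pm)$ converges in law to $m^\pm$ as $t\to0$, because $\PP(t<\rho_0)\to1$. The pair $(m^+,m^-)$ is therefore determined by the law of the flow, and part (2) is proved. The same limit shows that a solution having the property in part (1) for a given pair is assigned that pair by Proposition \ref{weights}. This gives the uniqueness in part (1), and existence was proved in Section \ref{existence}. \qed

\end{document}
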